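\documentclass[aps,pra,onecolumn,amsmath,amssymb,nofootinbib]{revtex4-2}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ev}[1]{\langle #1\rangle}
\newcommand{\eps}{\epsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}

\title{An atom-only Lindblad description of the driven-dissipative Dicke model with optimal error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The cavity field of the driven-dissipative Dicke model can be eliminated when the ratio $\eps$ of the atomic splitting to the cavity linewidth is small. The standard atom-only master equations, of Redfield or Lindblad form, remain approximate even for infinitely many atoms, and misplace the superradiant threshold at order $\eps^2$. By quantizing the invariant slow manifold of the semiclassical equations, we construct a Lindblad equation that is exact in this limit. For every atom number $N$, and on both sides of the transition, we prove that it reproduces few-atom observables with error $O(\eps^2/N)$ on the atomic time scale. We also prove that no time-independent Lindblad equation does better, subject to a smoothness condition when $N$ is large. The construction and the upper bound extend to multimode cavities. For noncommuting couplings, such as those of the U(1) symmetric model, the bound is $O(\eps/N)$.
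\end{abstract}

\maketitle

\section{Introduction}

Atoms that scatter pump light into a lossy optical cavity form a many-body system with tunable interactions and dissipation. The simplest example is the open Dicke model, whose steady state becomes superradiant above a critical coupling~\cite{Dimer,Bhaseen}. The photons usually relax much faster than the atoms evolve, and each cavity mode multiplies the size of the Hilbert space. One would therefore like a master equation for the atoms alone, together with a guarantee of its accuracy.

Damanet, Daley and Keeling~\cite{DDK} showed that the secular and large detuning approximations both lose the transition. The unsecularized Redfield equation recovers the threshold and the damping rates to leading order in $\eps=\omega_0/\kappa$, the ratio of atomic splitting to cavity linewidth. That equation is not completely positive, and they suggested that this might be unavoidable. J\"ager \emph{et al.}~\cite{Jager} then found a Lindblad equation with the same successes, using an operator-valued displacement of the field. Schmit \emph{et al.}~\cite{Schmit} extended this method to atomic motion and larger photon numbers. For a U(1) symmetric model, Palacino and Keeling~\cite{PK} found that Redfield theory misses the transition entirely, and that the fourth-order equation which restores it is not of Lindblad form.

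Two problems remain. First, these equations are truncated expansions, and their error does not vanish as the atom number $N$ grows. At large $N$ they are thus less accurate than the semiclassical equations of the full model, which become exact~\cite{Carollo}. Second, to our knowledge none of them has an error bound uniform in $N$. Rigorous weak-coupling bounds~\cite{NR,AN} depend on the norm of the coupling operator, which here gives the parameter $\eps N$.

In this paper we solve both problems with a single Lindblad equation. It has the exact threshold, order parameter and atomic damping rates at small but finite $\eps$. Its error at finite $N$ is $O(\eps^2/N)$, smaller by a factor $N$ than that of Refs.~\cite{DDK,Jager}. We then prove a matching lower bound, which shows that the obstruction suggested in Ref.~\cite{DDK} is real and appears precisely at this order.

We use several known ideas. Slow manifolds come from singular perturbation theory~\cite{Fenichel}. Lindblad equations with a prescribed classical flow are constructed in Refs.~\cite{Chia,Li}, and Ref.~\cite{Yeg} gives one for the Dicke model with first-order retardation. A classical flow does not fix the quantum noise, however, and our main task is to show that the noise is also correct. Restoring positivity by a small added diffusion follows Di\'osi~\cite{Diosi}. Our lower bound builds on the inequality between friction and diffusion in quantum Brownian motion~\cite{Lindblad,Dekker}. Other limits on Lindblad descriptions are discussed in Refs.~\cite{Tupkary,Tokieda}.

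Section~\ref{sec:model} defines the model and reviews its semiclassical dynamics. Section~\ref{sec:eq} constructs the master equation. Section~\ref{sec:dyn} treats its thermodynamic limit and proves the two bounds, and Sec.~\ref{sec:conc} discusses their scope.

\section{Model and Background}
\label{sec:model}

\subsection{Single-mode and multimode Dicke models}

Consider $n$ ensembles of $N$ two-level atoms and finitely many cavity modes $a_m$. We collect the $3n$ collective spin components $S_j$ in a vector $S$. With $\cL[J]=2J\rho J^\dagger-\{J^\dagger J,\rho\}$, the model is
\begin{equation}
\partial_t\rho=-i[H,\rho]+\sum_m\kappa_m\cL[a_m],\qquad
H=H_A+\sum_m\big(\omega_m a_m^\dagger a_m+a_m^\dagger X_m+X_m^\dagger a_m\big).
\label{full}
\end{equation}
We write $\Lambda_m=\kappa_m+i\omega_m$, choose units with $\min_m\kappa_m=1$, and set
\begin{equation}
H_A=\eps\,h\cdot S,\qquad X_m=\sqrt{\eps/N}\;c_m\cdot S,
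\end{equation}
with fixed vectors $h$ (real) and $c_m$ (complex). We call the couplings \emph{Dicke-type} if the $X_m$ are Hermitian and commute with each other. This is the case when every mode couples to the $x$ components of the spins.

The model of Ref.~\cite{DDK} has one ensemble and one mode, with $H_A=\omega_0S^z$, $X=2gS^x$ and $\omega>0$. Thus $\eps=\omega_0$, and the coupling vector points along $x$ with length $c=\sqrt{4g^2N/\omega_0}$. The threshold is at $4g_c^2N=\omega_0|\Lambda|^2/\omega$, so fixing $c$ fixes
\begin{equation}
G\equiv g^2/g_c^2=c^2\omega/|\Lambda|^2,
\end{equation}
which may take any positive value.

We allow any initial state with $\sum_m\ev{a_m^\dagger a_m}\le n_0\eps N$, which is the scale of the superradiant photon number. It may be entangled and need not be permutation symmetric. We assume its higher photon moments are finite, but they do not enter the bounds. The reduced atomic state is $\rho_A$.

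Throughout, $\eps$ is below a fixed positive value $\eps_0$, and $C$ denotes constants that may change from line to line. Both may depend on $n$, $h$, $c_m$, $\Lambda_m$, $n_0$ and the number of derivatives taken. Neither depends on $N$, $\eps$, time or the state.

\subsection{Review of the semiclassical dynamics}

Define $s=S/N$ and $z_m=a_m/\sqrt{\eps N}$. For an atomic operator $P$, let
\begin{equation}
R_jP=i[S_j,P],\qquad D_0=h\cdot R,\quad D_m=c_m\cdot R,\quad \bar D_m=c_m^*\cdot R .
\end{equation}
The Heisenberg-picture generator $\cK$ of Eq.~\eqref{full} then acts as
\begin{equation}
\cK P=\eps\Big[D_0P+\sum_m\big(z_m^\dagger D_mP+(\bar D_mP)z_m\big)\Big],\qquad
\cK z_m=-\Lambda_mz_m-ic_m\cdot s .
\label{heis}
\end{equation}
Each $R_j$ is an infinitesimal rotation of $s$, so it also acts on functions of a classical vector $s$ as a first-order differential operator. The semiclassical equations are
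\begin{equation}
\dot s=\eps\cV_zs,\qquad \dot z_m=-\Lambda_mz_m-ic_m\cdot s,\qquad
\cV_z=D_0+\sum_m(z_m^*D_m+z_m\bar D_m).
\label{sc}
\end{equation}
They conserve $|s|$.

For the single-mode model with $|s|=1/2$, the normal state has $s^z=-1/2$. For $G>1$ there are also superradiant states with $s^y=0$ and $s^z=-1/(2G)$~\cite{Dimer,Bhaseen}. Linearizing Eq.~\eqref{sc} gives eigenvalues $\lambda$ obeying
\begin{equation}
(\lambda^2+p_1\omega_0^2)\big[(\lambda+\kappa)^2+\omega^2\big]=p_2\,\omega_0^2(\omega^2+\kappa^2),
\label{quartic}
\end{equation}
where $(p_1,p_2)=(1,G)$ in the normal state and $(G^2,1)$ in the superradiant states. Two roots are of order $\omega_0$. Reference~\cite{DDK} recovers their real and imaginary parts to leading order.

\section{Atom-only Lindblad master equation}
\label{sec:eq}

\subsection{The cavity field as a function of the spins}

We seek functions $Z_m(s,t)$ such that Eq.~\eqref{sc} preserves the relation $z=Z(s,t)$. Starting from an empty cavity, this requires
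\begin{equation}
\partial_tZ_m+\eps\cV_ZZ_m=-\Lambda_mZ_m-ic_m\cdot s,\qquad Z_m(s,0)=0 .
\label{pde}
\end{equation}
We work on the ball $|s|\le\sqrt n$, and write $|F|_q$ for the $C^q$ norm there. The integer $q$ is fixed and as large as needed.

The characteristics of Eq.~\eqref{pde} are the trajectories of Eq.~\eqref{sc}. They stay in the ball, so a smooth solution exists as long as $Z$ and $\nabla Z$ stay bounded. Along them $d|Z|/dt\le-|Z|+C$, which bounds $Z$. Differentiating Eq.~\eqref{pde} gives
\begin{equation}
\frac{d|\nabla Z|}{dt}\le-|\nabla Z|+C+C\eps(1+|\nabla Z|)^2,\qquad
\frac{d|\nabla^jZ|}{dt}\le-(1-C\eps)|\nabla^jZ|+C .
\end{equation}
The second inequality holds for $j\ge2$ once the lower derivatives are bounded. For small $\eps$ the solution therefore exists for all $t$, with $|Z|_{q+2}\le C$. In integral form,
\begin{equation}
Z_m=-i\chi_m\,c_m\cdot s+b_m,\qquad \chi_m=\frac{1-e^{-\Lambda_mt}}{\Lambda_m},\qquad
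b_m=-\eps\int_0^te^{-\Lambda_m(t-\tau)}(\cV_ZZ_m)(s,\tau)\,d\tau ,
\label{int}
\end{equation}
so $|b_m|_q\le C\eps$.

Along any trajectory of Eq.~\eqref{sc} in the ball, $w=z-Z(s,t)$ obeys $\dot w_m=-\Lambda_mw_m-\eps(\cV_z-\cV_Z)Z_m$. The last term is at most $C\eps|w|$, so
\begin{equation}
|w(t)|\le e^{-t/2}|w(0)| .
\label{attract}
\end{equation}
Applied to trajectories on the graph of $Z(\cdot,t+\tau)$, this gives $|Z(\cdot,t+\tau)-Z(\cdot,t)|_0\le Ce^{-t/2}$ for all $\tau\ge0$. Together with the derivative bounds, it follows that $Z$ converges in $C^{q+1}$ to a stationary solution of the differential equation in Eq.~\eqref{pde}. Its graph is the slow manifold, and Eq.~\eqref{attract} holds for it too.

Everything below has a \emph{transient} version, built from $Z(s,t)$, and a \emph{stationary} version, obtained as $t\to\infty$. In the stationary version $\chi_m=1/\Lambda_m$ and $b_m=-(\eps/\Lambda_m)\cV_ZZ_m$. In either version we can iterate Eq.~\eqref{int} starting from $b=0$. Each step gains a factor $\eps$ and costs one derivative, so $k$ steps give polynomials $Z^{(k)}$ in $s$ with
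\begin{equation}
|Z-Z^{(k)}|_{q-k}\le C\eps^{k+1}.
\label{trunc}
\end{equation}

\subsection{Functions of the collective spin operators}

We turn a function $F$ into an operator by symmetric ordering,
\begin{equation}
\hat F=\int \tilde F(k)\,e^{ik\cdot s}\,d^{3n}k .
\end{equation}
Here $\tilde F$ is the Fourier transform of $F$ times a fixed smooth cutoff, supported in our ball and equal to one on a neighborhood of $|s|\le\sqrt n/2$. This is the Weyl calculus~\cite{Anderson}. Since $\|k\cdot s\|\le|k|\sqrt n/2$, the Paley--Wiener theorem shows that $\hat F$ does not depend on the cutoff. Polynomials become symmetrized products.

We measure the smoothness of an atomic operator by
\begin{equation}
\|P\|_r=\max_{0\le l\le r}\;\max_{j_1,\dots,j_l}\|R_{j_1}\cdots R_{j_l}P\| .
\end{equation}
The Leibniz rule gives $\|PQ\|_r\le2^r\|P\|_r\|Q\|_r$. An operator acting on $k$ atoms has $\|P\|_r\le k^r\|P\|$, whatever the value of $N$.

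The map $F\mapsto\hat F$ commutes with each $R_j$ and takes complex conjugates to adjoints. For fixed $r$ and large enough $q$, it also obeys
\begin{equation}
\|\hat F\|_r\le C|F|_q,\qquad
\|[\hat F,P]\|_r\le\frac CN|F|_q\|P\|_{r+1},\qquad
\|\hat F_1\hat F_2-\widehat{F_1F_2}\|\le\frac CN|F_1|_q|F_2|_q .
\label{calc}
\end{equation}
To see this, integrate the following three relations against the Fourier transforms:
\begin{gather*}
\|e^{ik\cdot s}\|_r\le C(1+|k|)^r,\qquad
[e^{ik\cdot s},P]=\frac1N\int_0^1e^{ivk\cdot s}(k\cdot RP)\,e^{i(1-v)k\cdot s}\,dv,\\
\|e^{ik\cdot s}e^{ik'\cdot s}-e^{i(k+k')\cdot s}\|\le\tfrac12\|[k\cdot s,k'\cdot s]\|\le C|k||k'|/N .
\end{gather*}
The first two follow by differentiating the exponential, and the last is the usual Trotter bound.

\subsection{Master equation in operator form}

Define the atomic operators that represent the field and its nonadiabatic part,
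\begin{equation}
A_m=\sqrt{\eps N}\,\hat Z_m=-i\chi_mX_m+B_m,\qquad B_m=\sqrt{\eps N}\,\hat b_m .
\end{equation}
Our atom-only equation is $\partial_t\rho=\cA\rho$, with
\begin{equation}
\boxed{\begin{aligned}
\cA\rho&=-i[H_{\rm eff},\rho]+\sum_m\Big(\gamma_m\,\cL\Big[X_m+\frac{iB_m}{2\gamma_m}\Big]+\frac1{4\gamma_m}\cL[B_m^\dagger]\Big),\\
H_{\rm eff}&=H_A+\frac12\sum_m\big(X_m^\dagger A_m+A_m^\dagger X_m\big).
\end{aligned}}
\label{main}
\end{equation}
In the stationary version $\gamma_m=\kappa_m/|\Lambda_m|^2$. We use the transient version only for Dicke-type couplings. There the natural rate $\operatorname{Re}\chi_m$ can be briefly negative, so we redistribute it in time:
\begin{equation}
\gamma_m=\operatorname{Re}\chi_m+\dot\theta_m=\frac{\kappa_m}{|\Lambda_m|^2}-\frac{\kappa_m}2e^{-\kappa_mt/2}\operatorname{Re}\frac1{\Lambda_m^2},\qquad
\theta_m=\operatorname{Re}\frac{e^{-\kappa_mt/2}-e^{-\Lambda_mt}}{\Lambda_m^2}.
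\end{equation}
In the stationary version $\theta_m=0$. In both versions $\gamma_m\ge\kappa_m/(2|\Lambda_m|^2)$, so the evolution is completely positive.

Expanding the first dissipator in Eq.~\eqref{main} gives
\begin{equation}
\cA\rho=-i[H_A,\rho]-i\sum_m\big([X_m^\dagger,A_m\rho]+[X_m,\rho A_m^\dagger]\big)
+\sum_m\frac{\cL[B_m]+\cL[B_m^\dagger]}{4\gamma_m}+\sum_m\dot\theta_m\cL[X_m].
\label{expand}
\end{equation}
In the Heisenberg picture this reads
\begin{align}
\cA^\dagger&=\cG+\cN+\frac\eps N\sum_m\dot\theta_mD_m^2,\label{split}\\
\cG P&=\eps\Big[D_0P+\sum_m\big(\hat Z_m^\dagger D_mP+(\bar D_mP)\hat Z_m\big)\Big],\label{G}\\
\cN P&=-\eps N\sum_m\frac{[\hat b_m^\dagger,[\hat b_m,P]]+[\hat b_m,[\hat b_m^\dagger,P]]}{4\gamma_m}.
\end{align}
Thus $\cG$ is the exact generator~\eqref{heis} with $z$ replaced by $\hat Z$, keeping the normal order. The term $\cN$ restores positivity. The second jump operator $B_m^\dagger$ makes it a double commutator, so that it adds no semiclassical drift. By Eq.~\eqref{calc},
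\begin{equation}
\|\cN P\|\le C\eps^3\|P\|_2/N .
\label{N}
\end{equation}

\subsection{Explicit form for the single-mode model}

Two iterations of the stationary Eq.~\eqref{int} give
\begin{equation}
A=-\frac{2ig}{\Lambda}\Big[S^x+\frac{\omega_0}{\Lambda}S^y-\frac{\omega_0^2}{\Lambda^2}\Big(S^x+\frac GN\{S^x,S^z\}\Big)+O(N\eps^3)\Big].
\label{explicit}
\end{equation}
The Redfield equation of Ref.~\cite{DDK} consists of the commutator terms of Eq.~\eqref{expand}, with $A$ replaced by
\begin{equation}
A_R=-2ig\,\frac{\Lambda S^x+\omega_0S^y}{\Lambda^2+\omega_0^2}.
\end{equation}
This is the field radiated by freely precessing spins. It lacks the term in $\{S^x,S^z\}$, through which the field acts back on the motion of its source.

The equation of Ref.~\cite{Jager} uses $A_R$ in $H_{\rm eff}$ and has the dissipator $\kappa\cL[A_R]$. It has the same semiclassical limit as the Redfield equation.\footnote{Since $X=i\Lambda A_R-[H_A,A_R]$, the two generators differ by $\frac12\partial_v\cL[e^{ivH_A}A_Re^{-ivH_A}]$ at $v=0$. The semiclassical drift of $\cL[\alpha_+S^++\alpha_-S^-]$ depends only on $|\alpha_+|^2-|\alpha_-|^2$, which is independent of $v$.} In both, the normal state loses stability when $1+c^2\operatorname{Im}[\Lambda/(\Lambda^2+\omega_0^2)]=0$, that is, at
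\begin{equation}
\frac{g^2}{g_c^2}=1+\frac{\omega_0^2(3\kappa^2-\omega^2)}{(\omega^2+\kappa^2)^2}+O(\eps^4).
\label{shift}
\end{equation}
These equations therefore generically retain an error of order $\eps^2$ as $N\to\infty$.

\section{Spin dynamics of the atom-only model}
\label{sec:dyn}

\subsection{Steady states and linear stability}

For the stationary equation and any smooth $F$, Eqs.~\eqref{calc}, \eqref{G} and \eqref{N} give $\cA^\dagger\hat F=\eps\widehat{\cV_ZF}+O(\eps/N)$. The semiclassical limit of Eq.~\eqref{main} is thus
\begin{equation}
\dot s=\eps\cV_{Z(s)}s ,
\label{reduced}
\end{equation}
which is exactly Eq.~\eqref{sc} restricted to the slow manifold.

By Eq.~\eqref{attract}, every solution of Eq.~\eqref{sc} that is bounded for all positive and negative times lies on this manifold. Equation~\eqref{reduced} therefore has exactly the same fixed points and limit cycles as the full semiclassical model. At a fixed point, the tangent space of the manifold is invariant under the linearized flow. The remaining eigenvalues are those of the equation for $w$, and have real parts below $-1/2+O(\eps)$. Hence Eq.~\eqref{reduced} has exactly the eigenvalues of order $\eps$. For the single-mode model, the threshold is $g=g_c$, without the shift~\eqref{shift}, and the frequencies and damping rates are the exact slow roots of Eq.~\eqref{quartic}.

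The U(1) model of Ref.~\cite{PK} is the case $X_1=gS^-$, $X_2=gS^+$. Equation~\eqref{pde} respects the symmetry, so $B_m$ transforms like $X_m$. Equation~\eqref{main} is then a U(1) symmetric Lindblad equation whose semiclassical limit has the exact transition and an exactly neutral phase mode.

\subsection{Accuracy at finite atom number}

Set $\nu=2$ for Dicke-type couplings and $\nu=1$ otherwise.

\medskip\noindent
\textbf{Result 1.} \emph{The following bounds hold for every $N\ge1$ and every atomic operator $O$.}

\emph{(a) For the stationary equation, any allowed initial state, and $t\ge t_0\ge0$,}
\begin{align}
\big|\Tr O\,[\partial_t\rho_A(t)-\cA\rho_A(t)]\big|&\le C\eps\,\|O\|_3\Big(\frac{\eps^\nu}N+e^{-t/2}\Big),\label{res}\\
\big|\Tr O\,[\rho_A(t)-e^{(t-t_0)\cA}\rho_A(t_0)]\big|&\le Ce^{C\eps(t-t_0)}\|O\|_3\Big(\frac{\eps^\nu}N+\eps e^{-t_0/2}\Big).\label{ra}
\end{align}

\emph{(b) Suppose the couplings are Dicke-type and the cavity is initially empty. Let $\sigma(t)$ solve the transient equation with $\sigma(0)=\rho_A(0)$. Then for all $t\ge0$,}
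\begin{equation}
\big|\Tr O\,[\rho_A(t)-\sigma(t)]\big|\le Ce^{C\eps t}\|O\|_3\,\frac{\eps^2+\eps e^{-t/2}}N .
\label{rb}
\end{equation}

In particular, these bounds control every $k$-atom density matrix in trace norm, with a factor $k^3$. Part (b) needs no solution of the full model, even during the initial transient.

The proof treats both parts together. We define the lag operators $w_m=z_m-\hat Z_m$, so that Eqs.~\eqref{heis} and \eqref{split} give the identity
\begin{equation}
(\cK-\cA^\dagger)P=\eps\sum_l\big(w_l^\dagger D_lP+(\bar D_lP)w_l\big)-\cN P-\frac\eps N\sum_l\dot\theta_lD_l^2P .
\label{diff}
\end{equation}
The difficulty is that the vacuum fluctuations of $w$ have size $\eta=(\eps N)^{-1/2}$, far larger than the desired error. We use normal order to bound first the size of the lag, and then its correlation with the atoms. All expectation values are taken in the exact state.

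\subsubsection{Smooth observables stay smooth}

For $\tau\le t$, let $P_\tau$ solve $\partial_\tau P_\tau=-\cA^\dagger P_\tau$ with $P_t=P$. We claim that
\begin{equation}
\|P_\tau\|_r\le e^{C\eps(t-\tau)}\|P\|_r .
\label{smooth}
\end{equation}
The adjoint of $\cL[J]$ is $J^\dagger[P,J]+[J^\dagger,P]J$. Hence $\cA^\dagger P$ is a finite sum of terms $\eps N\,U[V,P]U'$, where $U,U',V$ are products of quantized functions with bounded $C^q$ norms. By Eq.~\eqref{calc}, $\|\cA^\dagger P\|_r\le C\eps\|P\|_{r+1}$.

Now apply a product $\mathcal R$ of at most $r$ of the $R_j$. The terms in which every factor acts on $P$ sum to $\cA^\dagger\mathcal RP$. In each other term at most $r-1$ factors act on $P$, so Eq.~\eqref{calc} bounds it by $C\eps\|P\|_r$. Lindblad evolution does not increase the operator norm. Duhamel's formula therefore gives $\|P_\tau\|_r\le\|P\|_r+C\eps\int_\tau^t\|P_{\tau'}\|_r\,d\tau'$, and Gronwall's inequality gives Eq.~\eqref{smooth}.

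\subsubsection{Size of the lag}

From Eq.~\eqref{heis},
\begin{equation}
(\partial_t+\cK)w_m=-\Lambda_mw_m-E_m-\eps\sum_l\big(w_l^\dagger D_l\hat Z_m+(\bar D_l\hat Z_m)w_l\big),
\label{lag}
\end{equation}
where $E_m=\partial_t\hat Z_m+\Lambda_m\hat Z_m+ic_m\cdot s+\cG\hat Z_m$. By Eq.~\eqref{pde}, $E_m$ consists only of the ordering errors in the products $\eps\hat Z_l^\dagger D_l\hat Z_m$ and $\eps(\bar D_l\hat Z_m)\hat Z_l$. For Dicke-type couplings, $D_l=\bar D_l$ annihilates $c_m\cdot s$, so $D_lZ_m=D_lb_m=O(\eps)$. In both cases Eq.~\eqref{calc} gives
\begin{equation}
\eps\|D_l\hat Z_m\|_2+\eps\|\bar D_l\hat Z_m\|_2\le C\eps^\nu,\qquad \|E_m\|\le C\eps^\nu/N .
\label{small}
\end{equation}

The generator obeys $\cK(UV)=(\cK U)V+U\cK V+2\sum_m\kappa_m[a_m^\dagger,U][V,a_m]$. Every $w_l$ commutes with every $a_m$, so the ordinary product rule holds when $V=w_l$.

Let $u^2=\sum_m\ev{w_m^\dagger w_m}$. For atomic $P$, the Cauchy--Schwarz inequality gives
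\begin{equation}
|\ev{Pw_m}|\le\|P\|u,\qquad|\ev{w_l^\dagger Pw_m}|\le\|P\|u^2,\qquad
|\ev{Pw_lw_m}|\le C\|P\|_1\,u(u+\eta).
\label{cs}
\end{equation}
For the last bound, start from $|\ev{Pw_lw_m}|\le\ev{Pw_lw_l^\dagger P^\dagger}^{1/2}u$. Then reorder using $[w_l,w_l^\dagger]=\eta^2+O(1/N)$ and $\|[w_l,P^\dagger]\|\le C\|P\|_1/N$, noting that $1/N$ is at most $\eta$ and at most $\eta^2$.

Equations~\eqref{lag}--\eqref{cs} now give
\begin{equation}
\frac{du^2}{dt}\le-2u^2+C\eps^\nu u(u+\eta)\le-u^2+C\eps^{2\nu}\eta^2,
\end{equation}
so $u\le u_0e^{-t/2}+C\eps^\nu\eta$. The initial value obeys $u_0\le C$ in part (a), and $u_0=0$ in part (b). Since $\eps\eta\le\sqrt\eps$ and $\eps\eta^2=1/N$, we obtain
\begin{equation}
u\le C,\qquad \eps\,u(u+\eta)\le C\big(u_0e^{-t/2}+\eps^\nu/N\big).
\label{u}
\end{equation}
In part (b) we also have $u\le C\eps$. Finally, $\ev{z_m^\dagger z_m}\le C$ at all times, so Eq.~\eqref{heis} implies
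\begin{equation}
|\ev{\cK P}|\le C\eps\|P\|_1 .
\label{speed}
\end{equation}

\subsubsection{Correlation of the lag with the atoms}

Let $\mu(t)$ be the largest value of $|\ev{Pw_m}_t|$ over all $m$ and all $P$ with $\|P\|_2\le1$. Then $\mu(0)\le u_0$. With $P_\tau$ as above, the product rule gives
\begin{equation}
\Big(\frac d{d\tau}+\Lambda_m\Big)\ev{P_\tau w_m}
=\ev{[(\cK-\cA^\dagger)P_\tau]w_m}-\ev{P_\tau E_m}
-\eps\sum_l\ev{P_\tau w_l^\dagger D_l\hat Z_m+P_\tau(\bar D_l\hat Z_m)w_l}.
\end{equation}
We bound the right side in units of $C\|P_\tau\|_2$.

By Eqs.~\eqref{diff}, \eqref{N} and \eqref{cs}, the first term is at most $\eps u(u+\eta)+\eps^3u/N$. In part (b) the $\dot\theta$ term adds $\eps u/N\le C\eps^2/N$. The second term is at most $\eps^\nu/N$. In the sum we write $P_\tau w_l^\dagger=w_l^\dagger P_\tau+[\hat Z_l^\dagger,P_\tau]$. Equations~\eqref{calc} and \eqref{small} then bound it by $\eps^\nu(\mu+1/N)$.

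Integrating, and using Eqs.~\eqref{smooth} and \eqref{u}, we find
\begin{equation}
\mu(t)\le u_0e^{-(1-C\eps)t}+C\int_0^te^{-(1-C\eps)(t-\tau)}\Big[\eps\mu(\tau)+u_0e^{-\tau/2}+\frac{\eps^\nu}N\Big]d\tau .
\end{equation}
For small $\eps$, Gronwall's inequality yields
\begin{equation}
\mu(t)\le C\big(u_0e^{-t/2}+\eps^\nu/N\big).
\label{mu}
\end{equation}

\subsubsection{Error in the atomic state}

The first two terms of Eq.~\eqref{diff} have expectation at most $C(\eps\mu+\eps^3/N)\|P\|_3$. With Eq.~\eqref{mu}, this proves Eq.~\eqref{res}. The error in the solution is
\begin{equation}
\ev{O}_t-\ev{O_{t_0}}_{t_0}=\int_{t_0}^t\ev{(\cK-\cA^\dagger)O_\tau}_\tau\,d\tau ,
\end{equation}
so Eq.~\eqref{smooth} gives Eq.~\eqref{ra}.

In part (b) we have $t_0=u_0=0$, and the same two terms contribute at most $Ce^{C\eps t}\|O\|_3\eps^2/N$. There remains
\begin{equation}
\frac\eps N\sum_l\int_0^t\dot\theta_lf_l\,d\tau=\frac\eps N\sum_l\Big[\theta_l(t)f_l(t)-\int_0^t\theta_l\dot f_l\,d\tau\Big],
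\qquad f_l(\tau)=\ev{D_l^2O_\tau}_\tau,
\end{equation}
where we used $\theta_l(0)=0$. We have $|\theta_l|\le2e^{-\tau/2}$. Also $|\dot f_l|\le C\eps\|O_\tau\|_3$, by Eq.~\eqref{speed} and $\|\cA^\dagger O_\tau\|_2\le C\eps\|O_\tau\|_3$. This proves Eq.~\eqref{rb} and completes the proof.

\medskip
In practice one may replace $Z$ by the polynomial $Z^{(k)}$. The equation keeps its Lindblad form. By Eqs.~\eqref{trunc} and \eqref{calc}, $\cA^\dagger P$ changes by at most $C\eps^{k+2}\|P\|_2$. Duhamel's formula and Eq.~\eqref{smooth} then show that the error grows by at most $Ce^{C\eps t}\|O\|_2\,\eps^{k+1}$. For Dicke-type couplings, a fixed order $k$ thus gives the full accuracy for all $N\le\eps^{1-k}$.

\subsection{Lower bound for other Lindblad equations}

We return to the single-mode model with $g\neq0$. Let $t_*=2\ln(N/\eps^2)$, a time after which the initial transient is negligible. Let $\cM$ be any time-independent Lindblad generator for the atoms, with arbitrary dependence on $N$ and $\eps$. We define its error as
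\begin{equation}
\delta(\cM)=\sup\big|\Tr O\,[\rho_A(t_*+t)-e^{t\cM}\rho_A(t_*)]\big| .
\end{equation}
The supremum runs over $0\le t\le1/\eps$, over $\|O\|_3\le1$, and over all initial states with an empty cavity. Result 1 gives $\delta(\cA)\le C\eps^2/N$ for the stationary equation.

\medskip\noindent
\textbf{Result 2.} \emph{Fix $K\ge1$. There is $c_0>0$ such that, for all sufficiently small $\eps$,}
\begin{equation}
\delta(\cM)\ge c_0\,\eps^2/N .
\end{equation}
\emph{For $N\le\eps^{-1/2}$ this holds for every $\cM$. For all larger $N$ it holds for every $\cM$ satisfying}
\begin{equation}
\|e^{t\cM^\dagger}P\|_{24}\le K\|P\|_{24}\qquad\text{for all $P$ and }0\le t\le1/\eps .
\label{reg}
\end{equation}

The proof of Eq.~\eqref{smooth} gives condition~\eqref{reg} whenever the Hamiltonian is $\eps N$ times, and each of a fixed number of jump operators is $\sqrt{\eps N}$ times, a uniformly smooth function of $s$. This includes Eq.~\eqref{main} and the equation of Ref.~\cite{Jager}.

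The physical reason for the bound is that the cavity couples to $S^x$, so it causes no diffusion of $S^x$ itself. A Lindblad equation with the correct friction must cause some. Below, $\cG$ and $Z$ are stationary, and we may assume $\delta\equiv\delta(\cM)\le\eps^2/N$.

\subsubsection{The states at time $t_*$ detect smooth operators}

For an atomic operator $P$, let $d(P)=\sup|\Tr P\rho_A(t_*)|$ over the same initial states. We claim that
\begin{equation}
\|P\|\le4d(P)\quad(N\le\eps^{-1/2}),\qquad
\|P\|\le4d(P)+C\frac{\eps^{5/2}}N\|P\|_{24}\quad(N>\eps^{-1/2}).
\label{detect}
\end{equation}
The norm of any operator is at most twice the largest modulus of its expectation values. Equation~\eqref{speed} thus gives $\|P\|\le2d(P)+C\eps t_*\|P\|_1$. Since $\|P\|_1\le N\|P\|$, and $\eps t_*N\to0$ when $N\le\eps^{-1/2}$, the first claim follows.

For the second, evolve $P$ backwards from $t_*$ with the transient equation, giving $P_\tau$. Result 1(b) implies $\|P_0\|\le2d(P)+Ce^{C\eps t_*}\|P\|_3/N$. To undo this evolution, let $\tilde\cA$ be the transient generator with the Hamiltonian reversed in sign and each jump operator replaced by its adjoint. The sum $\cA^\dagger+\tilde\cA^\dagger$ consists of double commutators. By Eq.~\eqref{calc},
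\begin{equation}
\partial_\tau P_\tau=\tilde\cA^\dagger P_\tau+O(\eps\|P_\tau\|_2/N).
\end{equation}
Evolution under $\tilde\cA^\dagger$ does not increase the norm, so $\|P\|\le\|P_0\|+Ce^{C\eps t_*}\|P\|_2/N$. For small $\eps$ we have $e^{C\eps t_*}\le CN^{1/4}$, and hence
\begin{equation}
\|P\|\le2d(P)+CN^{-3/4}\|P\|_3 .
\end{equation}
Each $R_j$ generates a group of isometries, so it obeys the Landau inequality $\|R_jQ\|^2\le4\|Q\|\|R_j^2Q\|$~\cite{KR}. This gives $\|P\|_r^2\le4\|P\|_{r-1}\|P\|_{r+1}$, and therefore $\|P\|_3\le C\|P\|^{7/8}\|P\|_{24}^{1/8}$. Young's inequality now yields $\|P\|\le4d(P)+CN^{-6}\|P\|_{24}$. Since $N^{-5}<\eps^{5/2}$, the second claim follows.

\subsubsection{An observable with negative diffusion}

Let $Y=s^x+i\beta\eps s^y$ with $\beta=-\omega/|\Lambda|^2$. Equation~\eqref{G} gives
\begin{equation}
\Gamma\equiv\cG(Y^\dagger Y)-(\cG Y)^\dagger Y-Y^\dagger\cG Y=\eps c\,(R_xY)^\dagger[Y,\hat Z]+\text{H.c.}
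\end{equation}
Here $R_xY=-i\beta\eps s^z$. Using $Z=-ic(s^x/\Lambda+\eps s^y/\Lambda^2)+O(\eps^2)$ and Eq.~\eqref{calc}, we find
\begin{equation}
[Y,\hat Z]=\frac{\eps c}N\Big(\frac1{\Lambda^2}-\frac{i\beta}\Lambda\Big)s^z+O(\eps^2/N).
\end{equation}
With $\kappa=1$ we have $\operatorname{Re}(i\beta/\Lambda^2+\beta^2/\Lambda)=-\omega^2/|\Lambda|^6$, so
\begin{equation}
\Gamma=-\frac{2c^2\omega^2}{|\Lambda|^6}\,\frac{\eps^3}N\,(s^z)^2+O(\eps^4/N).
\label{Gamma}
\end{equation}
For a Lindblad generator the corresponding operator is positive, since it is a sum of terms $2[Y,J]^\dagger[Y,J]$.

\subsubsection{Comparison with a Lindblad evolution}

For $0\le t\le1/\eps$, define
\begin{equation}
\Delta_t(O)=e^{t\cM^\dagger}O-O-\int_0^te^{\tau\cM^\dagger}\cG O\,d\tau ,
\label{Delta}
\end{equation}
where $O$ is $Y$, $Y^\dagger Y$ or $(s^z)^2$. Take the expectation in $\rho_A(t_*)$. Since $\|\cG O\|_3\le C\eps$, replacing the evolution under $\cM$ by the exact one costs at most $C\delta$. What remains is $\int_{t_*}^{t_*+t}\ev{(\cK-\cG)O}\,d\tau$. Equation~\eqref{mu} gives $\mu\le C\eps^2/N$ after time $t_*$, so
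\begin{equation}
d(\Delta_t(O))\le C\delta+C\frac{\eps^2}N\|R_xO\|_2 .
\end{equation}
For $Y$ and $Y^\dagger Y$ we have $\|R_xO\|_2\le C\eps$. Condition~\eqref{reg}, where it is assumed, gives $\|\Delta_t(O)\|_{24}\le CK$. Writing $\delta'=\delta+K\eps^{5/2}/N$, Eq.~\eqref{detect} therefore implies
\begin{equation}
\|\Delta_t(Y)\|+\|\Delta_t(Y^\dagger Y)\|\le C\delta',\qquad \|\Delta_t((s^z)^2)\|\le C(\delta'+\eps^2).
\label{Dbound}
\end{equation}

These bounds do not control $\cM^\dagger Y$ itself. We therefore average in time, as is standard in semigroup approximation theory. Let $\tilde Y=Y+\eps\int_0^{1/\eps}\Delta_\tau(Y)\,d\tau$. Equation~\eqref{Delta} gives $\cM^\dagger\Delta_\tau(Y)=\partial_\tau\Delta_\tau(Y)-(\cM^\dagger-\cG)Y$, so
\begin{equation}
\tilde Y=Y+O(\delta'),\qquad \cM^\dagger\tilde Y=\cG Y+\eps\Delta_{1/\eps}(Y)=\cG Y+O(\eps\delta').
\label{tilde}
\end{equation}
Because $\cM$ has Lindblad form, $\cM^\dagger(\tilde Y^\dagger\tilde Y)\ge(\cM^\dagger\tilde Y)^\dagger\tilde Y+\tilde Y^\dagger\cM^\dagger\tilde Y$. We apply the positive map $e^{\tau\cM^\dagger}$, integrate from $0$ to $t$, and use Eq.~\eqref{tilde}:
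\begin{equation}
e^{t\cM^\dagger}(Y^\dagger Y)-Y^\dagger Y\ge\int_0^te^{\tau\cM^\dagger}\big[(\cG Y)^\dagger Y+Y^\dagger\cG Y\big]d\tau-C\delta' .
\end{equation}
By Eq.~\eqref{Dbound}, the left side equals $\int_0^te^{\tau\cM^\dagger}\cG(Y^\dagger Y)\,d\tau+O(\delta')$. Hence
\begin{equation}
\int_0^te^{\tau\cM^\dagger}\Gamma\,d\tau\ge-C\delta' .
\label{final}
\end{equation}

Take the expectation in the state with all spins down. Equations~\eqref{Delta} and \eqref{Dbound} show that $e^{\tau\cM^\dagger}(s^z)^2$ has expectation at least $1/4-C(\eps\tau+\delta'+\eps^2)$. This exceeds $1/8$ for $\tau\le c_1/\eps$, where $c_1>0$ is a small constant. Setting $t=c_1/\eps$ in Eq.~\eqref{final} and inserting Eq.~\eqref{Gamma} gives
\begin{equation}
C\delta'\ge\frac{c_1c^2\omega^2}{4|\Lambda|^6}\,\frac{\eps^2}N-C\frac{\eps^3}N .
\end{equation}
Since $\delta'-\delta=K\eps^{5/2}/N$, Result 2 follows for small $\eps$.

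\section{Conclusion}
\label{sec:conc}

Equation~\eqref{main} is a completely positive atom-only description with two jump operators per cavity mode. It is exact in the thermodynamic limit at finite cavity linewidth, and for Dicke-type couplings its error is $O(\eps^2/N)$ for every $N$. Quantum fluctuations change few-atom observables at order $1/N$, so the error is a fraction $\eps^2$ of that scale. For the single-mode model, Results 1 and 2 together show that $\eps^2/N$ is the price of the Lindblad form.

The results have limits. The bounds on solutions grow as $e^{C\eps t}$, so they are useful up to times of order $\omega_0^{-1}\ln(N/\eps^2)$. At later times, including the steady state at finite $N$, we have only the residual bound~\eqref{res}. The constants have not been evaluated, and they depend on the numbers of modes and ensembles. The lower bound concerns the physical reduced state and time-independent generators, so it leaves room for better descriptions of dressed atoms. We also do not know whether $\eps/N$ is optimal for noncommuting couplings. Bounds uniform in time and in the number of modes would be the natural next step towards confocal cavities.

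\begin{thebibliography}{99}
\bibitem{Dimer} F. Dimer, B. Estienne, A. S. Parkins, and H. J. Carmichael, Phys. Rev. A \textbf{75}, 013804 (2007).
\bibitem{Bhaseen} M. J. Bhaseen, J. Mayoh, B. D. Simons, and J. Keeling, Phys. Rev. A \textbf{85}, 013817 (2012).
\bibitem{DDK} F. Damanet, A. J. Daley, and J. Keeling, Phys. Rev. A \textbf{99}, 033845 (2019); arXiv:1901.02473.
\bibitem{Jager} S. B. J\"ager, T. Schmit, G. Morigi, M. J. Holland, and R. Betzholz, Phys. Rev. Lett. \textbf{129}, 063601 (2022); arXiv:2203.03302.
\bibitem{Schmit} T. Schmit, C.-M. Halati, T. Donner, G. Morigi, and S. B. J\"ager, arXiv:2508.07853.
\bibitem{PK} R. Palacino and J. Keeling, Phys. Rev. Research \textbf{3}, L032016 (2021); arXiv:2011.12120.
\bibitem{Carollo} F. Carollo and I. Lesanovsky, Phys. Rev. Lett. \textbf{126}, 230601 (2021).
\bibitem{NR} F. Nathan and M. S. Rudner, Phys. Rev. B \textbf{102}, 115109 (2020).
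\bibitem{AN} J. Agerskov and F. Nathan, arXiv:2603.04504.
\bibitem{Fenichel} N. Fenichel, J. Differential Equations \textbf{31}, 53 (1979).
\bibitem{Chia} A. Chia, W.-K. Mok, L.-C. Kwek, and C. Noh, arXiv:2503.06939.
\bibitem{Li} T. Li, arXiv:2609.15632.
\bibitem{Yeg} N. Yegovtsev, S. Choudhury, and W. V. Liu, arXiv:2609.12126.
\bibitem{Diosi} L. Di\'osi, Europhys. Lett. \textbf{22}, 1 (1993).
\bibitem{Lindblad} G. Lindblad, Rep. Math. Phys. \textbf{10}, 393 (1976).
\bibitem{Dekker} H. Dekker and M. C. Valsakumar, Phys. Lett. A \textbf{104}, 67 (1984).
\bibitem{Tupkary} D. Tupkary, A. Dhar, M. Kulkarni, and A. Purkayastha, arXiv:2105.12091.
\bibitem{Tokieda} M. Tokieda, C. Elouard, A. Sarlette, and P. Rouchon, arXiv:2303.04495.
\bibitem{Anderson} R. F. V. Anderson, J. Funct. Anal. \textbf{4}, 240 (1969).
\bibitem{KR} R. R. Kallman and G.-C. Rota, in \emph{Inequalities II}, edited by O. Shisha (Academic Press, New York, 1970), p.~187.
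\end{thebibliography}

\end{document}
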